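\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pk}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\BR}{\mathcal B^{\R}}
\newcommand{\GZ}{\mathcal{GZ}}
\newcommand{\GZR}{\mathcal{GZ}^{\R}}
\newcommand{\J}{\mathcal J}
\newcommand{\Ok}{\mathcal O}
\newcommand{\w}{\wedge}
\newcommand{\one}{\mathbf 1}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Local intersection numbers on K\"ahler spaces]{Local intersection numbers and sharp B\'ezout inequalities on K\"ahler spaces}
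\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson, Samuelsson Kalm and Wulcan have associated with each very ample line bundle on a projective manifold a product of (generalized) cycles that carries the local intersection numbers, preserves effectivity and satisfies a B\'ezout inequality. We construct such products for every K\"ahler class on every compact K\"ahler space. On a manifold they agree exactly with the classical product when the intersection is proper. The B\'ezout inequality is governed by the Seshadri constant $\sigma$ of the diagonal, and its constant is optimal. In particular, one can have the constant $1$ as soon as $\sigma\ge2$, and the number $2$ cannot be lowered. Conversely, a compact manifold on which local intersection numbers can always be represented effectively is K\"ahler, and it is projective if integer coefficients suffice.
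\end{abstract}

\maketitle

\section{Introduction}

Consider cycles $\mu_1$ and $\mu_2$ of pure dimensions $d_1$ and $d_2$ on an $n$-dimensional complex manifold $Y$, and put
\begin{equation}\label{notation}
V=|\mu_1|\cap|\mu_2|,\qquad d=d_1+d_2,\qquad \rho=d-n.
\end{equation}
When $\dim V=\rho$ the intersection is proper, and it is described by the classical cycle $\mu_1\cdot_Y\mu_2$. An excess intersection has two kinds of invariants. The global ones are the Chow class of Fulton and MacPherson, \cite{Ful}, and, on $\Pk^n$, the St\"uckrad-Vogel cycles, \cite{SV,Gas}. The local ones are Tworzewski's \emph{local intersection numbers} $\epsilon_\ell(\mu_1,\mu_2,x)$, \cite{Twor}, one for each point $x$ and each dimension $\ell$.

Andersson, Eriksson, Samuelsson Kalm, Wulcan and Yger, \cite{aeswy1,aeswy2}, brought these together on $\Pk^n$ by means of a group $\B(Y)$ of classes of \emph{generalized cycles}. This group contains the cycles, and its elements have multiplicities at all points. In \cite{ASW} Andersson, Samuelsson Kalm and Wulcan went on to find two products on more general manifolds whose multiplicities are the local intersection numbers. One of them, $\diamond_Y$, exists on any manifold and equals $\cdot_Y$ in the proper case, but it does not preserve effectivity. The other one, $\bullet_L$, preserves effectivity and satisfies the B\'ezout inequality
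\begin{equation}\label{old}
\deg_L(\mu_1\bullet_L\mu_2)\le\deg_L\mu_1\cdot\deg_L\mu_2
\end{equation}
for effective $\mu_j$, see \cite[Theorem~1.2]{ASW}. However, it requires a very ample line bundle $L\to Y$, and in the proper case it differs from $\mu_1\cdot_Y\mu_2$ by terms of lower dimension.

\smallskip
In this paper we construct effective products without such extra terms on all compact K\"ahler spaces, find the best constant in the B\'ezout inequality, and show that the K\"ahler condition cannot be dropped.

Since a K\"ahler class need not be integral, we work in a version $\BR(Y)$ of $\B(Y)$ with real coefficients, see Section~\ref{prel}. A class is \emph{effective} if it is represented by a strongly positive current, cf.\ Example~\ref{strong}. We allow $Y$ to be a singular reduced space, in which case $n$ in \eqref{notation} is the largest dimension of its Zariski tangent spaces. If $\omega$ is a K\"ahler form we let $\deg_\omega\mu=\sum_\ell\int\omega^\ell\w\mu_\ell$, where $\mu_\ell$ is the part of $\mu$ of dimension $\ell$. Let $E$ be the exceptional divisor in the blowup of $Y\times Y$ along the diagonal, and let $\omega_1,\omega_2$ be the two pullbacks of $\omega$ to this blowup. The \emph{Seshadri constant of the diagonal} is the positive number
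\begin{equation}\label{sesh}
\sigma(\omega)=\sup\{t>0;\ \text{the class of }\omega_1+\omega_2-tE\text{ is K\"ahler}\}.
\end{equation}
We write $\sigma(L)$ and $\deg_L$ if $\omega$ is a Chern form of $L$. Our main result is the following.

\begin{thm}\label{main1}
Let $(Y,\omega)$ be a compact K\"ahler space and let $0<t<\sigma(\omega)$. The class of $\omega/t$ determines a commutative bilinear product $\circ$ on $\BR(Y)$ such that the following holds for $\mu_1,\mu_2$ of pure dimensions $d_1,d_2$.

\smallskip\noindent
(i) The Zariski support of $\mu_1\circ\mu_2$ is contained in $V$.

\smallskip\noindent
(ii) $\mult_x(\mu_1\circ\mu_2)_\ell=\epsilon_\ell(\mu_1,\mu_2,x)$ for all $x\in Y$ and all $\ell\ge0$.

\smallskip\noindent
(iii) $\mu_1\circ\mu_2=\mu_1\cdot_Y\mu_2$ if $Y$ is smooth and $\mu_1,\mu_2$ are properly intersecting cycles.

\smallskip\noindent
(iv) If $\mu_1$ and $\mu_2$ are effective, then so is $\mu_1\circ\mu_2$, and
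\begin{equation}\label{weighted}
\sum_{\ell\ge0}2^\ell\,t^{d-\ell}\deg_\omega(\mu_1\circ\mu_2)_\ell\le\binom{d}{d_1}\deg_\omega\mu_1\cdot\deg_\omega\mu_2 .
\end{equation}

\smallskip\noindent
(v) If $2\omega/t$ is a Chern form of a line bundle, then all this holds with $\B(Y)$ in place of $\BR(Y)$.
\end{thm}

It follows that there is such a product with the constant $1$, as in \eqref{old}, whenever $\sigma(\omega)\ge2$, see Remark~\ref{endpoint}. A very ample line bundle only satisfies $\sigma(L)\ge1$ in general. A slightly larger product covers very ample bundles as well, and thus extends \cite[Theorem~1.2]{ASW} directly.

\begin{thm}\label{main2}
On a compact K\"ahler space $(Y,\omega)$ the class of $\omega$ determines a commutative bilinear product $*_\omega$ on $\BR(Y)$ with the properties (i)--(iii) above. Assume that $\sigma(\omega)>2$, or that $\omega$ is a Chern form of a very ample line bundle. If $\mu_1$ and $\mu_2$ are effective, then so is $\mu_1*_\omega\mu_2$, and
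\begin{equation}\label{bezout}
\deg_\omega(\mu_1*_\omega\mu_2)\le\deg_\omega\mu_1\cdot\deg_\omega\mu_2 .
\end{equation}
If $\omega$ is a Chern form of a line bundle, then all this holds with $\B(Y)$ in place of $\BR(Y)$.
\end{thm}

For very ample $L$ the product $*_\omega$ is simply $\bullet_L$ with the components of dimension less than $\rho$ removed, so that \eqref{bezout} is then a consequence of \eqref{old}. The condition $\sigma(\omega)>2$ is numerical. It holds for all large multiples of any K\"ahler class, and for some line bundles with only one section, see Example~\ref{torus}. On the other hand, \eqref{bezout} can fail for a line bundle that is ample and globally generated, see Example~\ref{double}.

The constants in these theorems cannot be improved by any other choice of product.

\begin{thm}\label{main3}
Let $t>0$, $d_1,d_2\ge1$ and $C<\binom d{d_1}$. There are a projective manifold $Y$, an ample line bundle $L\to Y$ with $\sigma(L)>t$, and submanifolds $Z_1,Z_2$ of dimensions $d_1,d_2$, such that $Z_1\cap Z_2$ is finite, $\epsilon_0(Z_1,Z_2,x)=1$ at each of its points, and
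\begin{equation}\label{sharp}
t^d\,\#(Z_1\cap Z_2)>C\deg_LZ_1\cdot\deg_LZ_2 .
\end{equation}
\end{thm}

For any product that preserves effectivity and satisfies (ii), the zero-dimensional part of the product of $Z_1$ and $Z_2$ has degree at least $\#(Z_1\cap Z_2)$. Hence the binomial coefficient in \eqref{weighted} is optimal. If $t<2$ and $d_1=d_2$ is large, we can take $C=t^d$. Thus the number $2$ in Theorem~\ref{main2} is optimal too.

Our last theorem tells exactly where local intersection numbers can be represented effectively.

\begin{thm}\label{main4}
Let $X$ be a connected compact complex manifold and consider the following condition: whenever $X$ is the set-theoretic intersection of two pure-dimensional subvarieties $Z_1,Z_2$ of a compact reduced space, there is an effective class $\mu$ on $X$ with $\mult_x\mu_\ell=\epsilon_\ell(Z_1,Z_2,x)$ for all $x$ and $\ell$.

\smallskip\noindent
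(i) The condition holds with $\mu\in\BR(X)$ if and only if $X$ is K\"ahler.

\smallskip\noindent
(ii) The condition holds with $\mu\in\B(X)$ if and only if $X$ is projective.
\end{thm}

Both obstructions occur in smooth ambient spaces, see Example~\ref{smooth}. So real coefficients are unavoidable in Theorem~\ref{main1}, and this theorem does not extend even to Moishezon manifolds.

\smallskip
Let us indicate the closest related work besides \cite{ASW}. For cycles on a projective variety, the bound that \eqref{weighted} gives for the distinguished varieties of the intersection is essentially the one of Cutkosky, Ein and Lazarsfeld, \cite[Section~2]{CEL}, applied to the diagonal. We use the same telescoping argument; cf.\ also \cite[Chapter~12]{Ful}. Seshadri constants of diagonals were studied, e.g., by Hwang and To, \cite{HT}. On compact K\"ahler manifolds Vigny, \cite{Vig}, used a K\"ahler form on the blowup of the diagonal to build currents with the same Lelong numbers as a given one, and Dinh and Sibony, \cite{DS}, measure excess intersections by density currents on the normal bundle of the diagonal.

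\smallskip
Section~\ref{prel} contains background material. Theorems~\ref{main1} and \ref{main2} are proved in Sections~\ref{circ} and \ref{star}, and Theorems~\ref{main3} and \ref{main4} in Sections~\ref{optimal} and \ref{converse}. The examples are collected in Section~\ref{examples}.

\section{Preliminaries}\label{prel}

Let $X$ be a reduced analytic space. Smooth forms, K\"ahler forms, currents and positivity on $X$ are defined through local embeddings in manifolds. All metrics are smooth, $\Pk(F)$ is the bundle of lines in $F$, and $dd^c\log|z|^2=[0]$ in $\C$.

\subsection{Generalized cycles}
Following \cite[Sections~3 and 4]{aeswy1}, the group $\GZ(X)$ consists of the locally finite sums of currents $\pm\tau_*\alpha$, where $\tau\colon W\to X$ is a proper holomorphic mapping from a connected manifold and $\alpha$ is a product of first Chern forms on $W$. The group $\B(X)$ is a quotient of $\GZ(X)$ on which Chern forms act independently of the metrics and satisfy the Whitney formula. Its relations are sums of currents $\tau_*(\beta\w\alpha)$, where $\beta$ is a component of $\hat c(F)-\hat c(F')\w\hat c(F'')$ for an exact sequence $0\to F'\to F\to F''\to0$ of Hermitian bundles on $W$.

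We define $\GZR(X)$ by allowing $\alpha$ to be any smooth closed real form of some bidegree $(q,q)$. We let $\BR(X)$ be its quotient by the locally finite sums in which each $\alpha$ is $dd^c$ of a smooth form. (See \cite[Section~4]{AL} for another enlargement of $\GZ(X)$.) The forms $\beta$ above are $dd^c$-exact, so there is a natural mapping $\B(X)\to\BR(X)$.

Proper direct images and Cartesian products are defined on all these groups. So is the restriction $\one_Z$ to a subvariety $Z$, which keeps precisely the terms with $\tau(W)\subset Z$. The Zariski support $|\mu|$ is the smallest $Z$ such that $\one_Z\mu=\mu$. The elements of $\GZR(X)$ are closed and of order zero. Hence they obey the \emph{dimension principle}, \cite[III.2]{Dem}: an element of dimension $k$ that is supported on a variety of dimension less than $k$ vanishes.

A generalized cycle is \emph{effective} if it is strongly positive, \cite[III.1]{Dem}. This property is preserved by proper direct images, by Cartesian products, by $\one_Z$, and by multiplication by strongly positive smooth forms.

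\subsection{Segre classes}
Let $\J$ be a coherent ideal sheaf with zero set $Z$, and let $\pi\colon\widehat X\to X$ be the blowup along $\J$, with exceptional divisor $E$. Consider $\mu=\tau_*\alpha$. If $\tau(W)\not\subset Z$, then after a modification of $W$ we have $\tau=\pi\circ\tilde\tau$, and we put
\[
\tilde\mu=\tilde\tau_*\alpha,\qquad [E]\w\tilde\mu=\tilde\tau_*\big([\tilde\tau^*E]\w\alpha\big).
\]
If $\tau(W)\subset Z$ we let both be zero. We extend the definitions to sums by linearity.

\begin{lma}\label{strict}
The currents $\tilde\mu$ and $[E]\w\tilde\mu$ only depend on the current $\mu\in\GZR(X)$, and they are effective if $\mu$ is. The two operations induce mappings $\BR(X)\to\BR(\widehat X)$ and $\B(X)\to\B(\widehat X)$.
\end{lma}

\begin{proof}
The current $\tilde\mu$ has order zero, has no mass on $E$, and equals $\mu$ on $\widehat X\setminus E\simeq X\setminus Z$. If $f$ is a local equation for $E$, then the Poincar\'e-Lelong formula on $W$ gives
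\[
[E]\w\tilde\mu=\lim_{\delta\to0}dd^c\log(|f|^2+\delta)\w\tilde\mu .
\]
This proves the first statement. Next, $[\tilde\tau^*E]\w\alpha$ is an integer combination of currents $\iota_*\iota^*\alpha$, where $\iota$ is a resolution of a component of $\tilde\tau^*E$. The second statement follows since the forms that define our groups and their relations are stable under pullback.
\end{proof}

Let $e$ be a first Chern form of $\Ok(E)$. The Segre classes of $\J$ on $\mu$ are
\begin{equation}\label{segre}
S_0(\J,\mu)=\one_Z\mu,\qquad S_k(\J,\mu)=\pi_*\big((-e)^{k-1}\w[E]\w\tilde\mu\big),\quad k\ge1.
\end{equation}
These classes do not depend on the metric, and they are unchanged if $X$ is embedded in a larger space. On $\B(X)$ they are the classes of \cite[Section~5]{aeswy1}, cf.\ \cite[Section~3]{ASW}.

\subsection{Multiplicities and local intersection numbers}
If $\mu$ has dimension $k$ and $\mathfrak m_x$ is the ideal sheaf of the point $x$, then the multiplicity of $\mu$ at $x$ is defined by $S_k(\mathfrak m_x,\mu)=\mult_x\mu\cdot[x]$. It is local and only depends on the class of $\mu$. For effective $\mu$ it is the Lelong number; the proof in \cite[Section~6]{aeswy1} applies to any smooth closed $\alpha$. If $\theta$ is a smooth closed real $(1,1)$-form on $X$, then
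\begin{equation}\label{nomult}
\mult_x(\theta\w\mu)=0,
\end{equation}
since the pullback of $\theta$ under a constant mapping vanishes.

Suppose that the restriction of $\J$ to $|\mu|$ has $q$ generators near $x$. Locally its blowup then maps to $\Pk^{q-1}$, and we can take $-e$ to be the pullback of the Fubini-Study form. Therefore
\begin{equation}\label{generators}
\mult_xS_k(\J,\mu)=0,\qquad k>q.
\end{equation}

Now let $\mu_1,\mu_2\in\BR(Y)$ have pure dimensions, and let $\J_\Delta$ be the ideal sheaf of the diagonal $\Delta\subset Y\times Y$. We write $S_k=S_k(\J_\Delta,\mu_1\times\mu_2)$ and regard it as a class on $Y\simeq\Delta$. As in \cite[Section~2.8]{ASW}, the local intersection numbers are
\begin{equation}\label{local}
\epsilon_\ell(\mu_1,\mu_2,x)=\mult_xS_{d-\ell}.
\end{equation}
Locally $\J_\Delta$ has $n$ generators, so \eqref{generators} shows that
\begin{equation}\label{belowrho}
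\epsilon_\ell(\mu_1,\mu_2,x)=0,\qquad \ell<\rho .
\end{equation}

\subsection{The Seshadri constant of the diagonal}\label{seshsec}
We need the following standard fact, see \cite{Fuj,Var}. Let $q\colon X'\to X$ be a proper mapping to a compact K\"ahler space $(X,\omega)$ and let $\Lambda$ be a $q$-ample line bundle. Then $\Lambda$ has a metric such that $kq^*\omega+\hat c_1(\Lambda)$ is a K\"ahler form for all large $k$.

From now on $\hY$ is the blowup of $Y\times Y$ along $\J_\Delta$, with exceptional divisor $E$ and projections $p_1,p_2\colon\hY\to Y$. They have the same restriction $p$ to $E$. Since $\Ok(-E)$ is relatively ample, $\sigma(\omega)>0$. By taking convex combinations with $\omega_1+\omega_2$, we see that for each $0<t<\sigma(\omega)$ there is a metric on $\Ok(E)$ such that
\begin{equation}\label{xi}
\xi:=\omega_1+\omega_2-te
\end{equation}
is a K\"ahler form on $\hY$.

\section{The $\circ_\theta$-product}\label{circ}

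Let $Y$ be a compact reduced space and let $\theta$ be a smooth closed real $(1,1)$-form on $Y$. Take representatives $\mu_1,\mu_2\in\GZR(Y)$ of pure dimensions, and put
\[
\mu=\mu_1\times\mu_2,\qquad \nu=[E]\w\tilde\mu .
\]
A product of two non-empty sets is contained in $\Delta$ only if it is a point. If $d>0$, the dimension principle therefore gives $S_0=0$, and $\mu$ is the direct image of $\tilde\mu$. In this case we let
\begin{equation}\label{vdef}
v_\ell=p_*\big((p^*\theta-e)^{d-1-\ell}\w\nu\big),\qquad 0\le\ell\le d-1,
\end{equation}
and $v_\ell=0$ for other $\ell$. Notice that $v_\ell$ has dimension $\ell$.

\begin{df}
If $d>0$, then $\mu_1\circ_\theta\mu_2$ is the class of $\sum_{\ell\ge\rho}v_\ell$. If $d=0$, then it is $S_0$.
\end{df}

If $d=0$, then $\mu_1$ and $\mu_2$ are measures and $S_0=\sum_x\mu_1(\{x\})\mu_2(\{x\})[x]$. All our claims are immediate in that case, so we assume below that $d>0$.

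\begin{prop}\label{formal}
This defines a commutative bilinear product on $\BR(Y)$, and on $\B(Y)$ if $\theta$ is a Chern form. It only depends on $\theta$ modulo $dd^c$ of smooth functions, and it has the properties (i)--(iii) in Theorem~\ref{main1}.
\end{prop}

\begin{proof}
Expanding \eqref{vdef} we get
\begin{equation}\label{expand}
v_{d-k}=\sum_{j=0}^{k-1}\binom{k-1}{j}\theta^j\w S_{k-j}.
\end{equation}
The classes $S_k$ are bilinear in the classes of $\mu_1$ and $\mu_2$. They are symmetric, since the involution of $Y\times Y$ preserves $\J_\Delta$ and fixes $\Delta$, and they have Zariski support in $V$. This proves everything but (ii) and (iii).

For $\ell\ge\rho$, (ii) follows from \eqref{expand}, \eqref{nomult} and \eqref{local}. For $\ell<\rho$ it is \eqref{belowrho}.

In the situation of (iii) we have $\dim V\le\rho$, so $S_k=0$ for $k<n$ by the dimension principle. Thus $\mu_1\circ_\theta\mu_2=S_n$ by \eqref{expand}. For the same reason $S_n$ is the component of dimension $\rho$ of $\mu_1\diamond_Y\mu_2=c(TY)\w\sum_kS_k$. It equals $\mu_1\cdot_Y\mu_2$ by \cite[Theorem~1.1~(iii)]{ASW}, cf.\ \cite[Section~7.1]{Ful}.
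\end{proof}

\begin{lma}\label{mass}
Let $\omega$ be a K\"ahler form, let $t>0$ and $\theta=2\omega/t$, and let $\xi$ be given by \eqref{xi}. For $0\le m\le d-1$ we have
\begin{equation}\label{masseq}
\sum_{\ell\ge m}2^{\ell-m}t^{d-\ell}\deg_\omega v_\ell+\int_{\hY}\omega_1^m\w\xi^{d-m}\w\tilde\mu
=\binom{d-m}{d_2}\deg_\omega\mu_1\cdot\deg_\omega\mu_2 .
\end{equation}
\end{lma}

\begin{proof}
If $a+b=d$, then
\begin{equation}\label{fubini}
\int_{\hY}\omega_1^a\w\omega_2^b\w\tilde\mu=
\begin{cases}\deg_\omega\mu_1\cdot\deg_\omega\mu_2&\text{if }(a,b)=(d_1,d_2),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Hence the right-hand side of \eqref{masseq} is $\int\omega_1^m\w(\omega_1+\omega_2)^{d-m}\w\tilde\mu$. Moreover,
\[
(\omega_1+\omega_2)^{d-m}-\xi^{d-m}=te\w\sum_{\ell=m}^{d-1}(\omega_1+\omega_2)^{\ell-m}\w\xi^{d-1-\ell}.
\]
By the Poincar\'e-Lelong formula and Stokes' theorem,
\begin{equation}\label{stokes}
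\int_{\hY}e\w\Omega\w\tilde\mu=\int_{\hY}\Omega\w\nu
\end{equation}
for each smooth closed $(d-1,d-1)$-form $\Omega$. On $E$ we have $\omega_1=\omega_2=p^*\omega$ and $\xi=t(p^*\theta-e)$. The term with index $\ell$ therefore contributes
\[
t\cdot2^{\ell-m}t^{d-1-\ell}\int p^*\omega^\ell\w(p^*\theta-e)^{d-1-\ell}\w\nu=2^{\ell-m}t^{d-\ell}\deg_\omega v_\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\circ=\circ_\theta$ with $\theta=2\omega/t$. In view of Proposition~\ref{formal} only (iv) remains. Choose the metric on $\Ok(E)$ so that $\xi$ is a K\"ahler form, and choose effective representatives $\mu_1,\mu_2$. By Lemma~\ref{strict}, $\tilde\mu$ and $\nu$ are effective. Hence so is
\[
v_\ell=t^{\ell+1-d}\,p_*(\xi^{d-1-\ell}\w\nu)
\]
for each $\ell$, including $\ell<\rho$. Thus the product is effective, and all terms on the left-hand side of \eqref{masseq} are non-negative. Taking $m=0$ we get \eqref{weighted}. If $\theta$ is a Chern form and $\mu_j\in\GZ(Y)$, then these currents $v_\ell$ are in $\GZ(Y)$, which gives (v).
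\end{proof}

\begin{remark}\label{endpoint}
Assume that $\sigma(\omega)\ge2$, and choose $t<2$ so that $(2/t)^{2\dim Y}\le2$. For $1\le d\le2\dim Y$ we have $\binom d{d_1}\le2^{d-1}\le t^d\le2^\ell t^{d-\ell}$. So \eqref{weighted} gives $\deg_\omega(\mu_1\circ\mu_2)\le\deg_\omega\mu_1\cdot\deg_\omega\mu_2$ for all effective $\mu_1,\mu_2$.
\end{remark}

\begin{remark}
The system \eqref{expand} is triangular, so $\mu_1\circ_\theta\mu_2$ determines $S_1,\dots,S_n$. On a manifold it thus determines $(\mu_1\diamond_Y\mu_2)_\rho$, and hence, by \cite[Theorem~1.1~(iv)]{ASW}, the cohomology class on $V$ of the Fulton-MacPherson product of two cycles.
\end{remark}

\section{The $*_\omega$-product}\label{star}

Let $(Y,\omega)$ be a compact K\"ahler space. We keep the notation from Section~\ref{circ}, now with $\theta=\omega$, and put
\begin{equation}\label{wdef}
w_\ell=\sum_{j\ge0}\omega^j\w v_{\ell+j}=p_*(h_{d-1-\ell}\w\nu),\qquad h_k=\sum_{i+j=k}\omega_1^i\w(\omega_2-e)^j .
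\end{equation}

\begin{df}
If $d>0$, then $\mu_1*_\omega\mu_2$ is the class of $\sum_{\ell\ge\rho}w_\ell$. If $d=0$, then it is $S_0$.
\end{df}

Notice that $h:=\sum_kh_k=(1-\omega_1)^{-1}\w(1-\omega_2+e)^{-1}$. Expanding in powers of $e$ we find that
\[
\sum_{\ell\ge0}w_\ell=\sum_{k\ge1}(1-\omega)^{-k-1}\w S_k .
\]
If $Y$ is smooth and $\omega$ is a Chern form of a very ample $L$, then this is $\mu_1\bullet_L\mu_2$ by \cite[Proposition~5.1]{ASW}. The next identity holds for any K\"ahler class and measures the defect in the B\'ezout formula.

\begin{prop}\label{identity}
We have
\[
\sum_{\ell\ge0}\deg_\omega w_\ell+\int_{\hY}h_d\w\tilde\mu=\deg_\omega\mu_1\cdot\deg_\omega\mu_2 .
\]
\end{prop}

\begin{proof}
Integrate the component of bidegree $(d,d)$ of
\[
(1-\omega_1)^{-1}\w(1-\omega_2)^{-1}=h+e\w(1-\omega_2)^{-1}\w h
\]
against $\tilde\mu$, and apply \eqref{fubini} and \eqref{stokes}.
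\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The formal properties and (i)--(iii) follow from Proposition~\ref{formal}, \eqref{wdef} and \eqref{nomult}. Let $\mu_1,\mu_2$ be effective representatives of pure dimensions. The arguments below apply to both $\BR(Y)$ and $\B(Y)$.

First assume that $\sigma(\omega)>2$. The proof of Theorem~\ref{main1} with $t=2$ shows that all $v_\ell$, and hence all $w_\ell$, are effective. Furthermore, \eqref{masseq} gives
\[
\deg_\omega w_m=\sum_{\ell\ge m}\deg_\omega v_\ell\le2^{m-d}\binom{d-m}{d_2}\deg_\omega\mu_1\cdot\deg_\omega\mu_2 ,
\]
where the binomial coefficient vanishes for $m>d_1$. By symmetry we may assume that $d_1\le d_2$. Then \eqref{bezout} follows from
\[
\sum_{m=0}^{d_1}2^{m-d}\binom{d-m}{d_2}\le\sum_{j=0}^{d_2}2^{-d_2-j}\binom{d_2+j}{d_2}=1 .
\]
The last sum is twice the probability that a fair coin shows $d_2+1$ heads before it shows $d_2+1$ tails.

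Next assume that $Y\subset\Pk^M$ and that $\omega$ is a Chern form of $L=\Ok(1)$. We give a proof that includes singular $Y$ and real coefficients. The sections $x_iy_j-x_jy_i$ generate $\J_\Delta$. Hence the planes in $\C^{M+1}$ spanned by $x$ and $y$ extend to a rank two subbundle $F$ of the trivial bundle on $\hY$, and there is an exact sequence
\[
0\to p_1^*L^{-1}\to F\to p_2^*L^{-1}\otimes\Ok(E)\to0 .
\]
By the Whitney formula, $h_k$ acts on classes in the same way as the Segre form $\hat s_k(F)$. With the induced metric, this form is the integral over the fibers of $\Pk(F)$ of the $(k+1)$st power of the Fubini-Study form of $\Pk^M$. So it is strongly positive. It follows that the classes of $w_\ell$ are effective and that $\int h_d\w\tilde\mu\ge0$. Now \eqref{bezout} follows from Proposition~\ref{identity}.
\end{proof}

\section{Sharpness of the estimates}\label{optimal}

We glue two projective spaces at finitely many points, chosen so that the integral in \eqref{masseq} is small. We then make the resulting variety the only fiber of positive dimension of a mapping from a manifold. The idea of adding a large class from the base of a mapping comes from Miranda's examples of small Seshadri constants, see \cite[Example~5.2.1]{Laz}. For the basic facts on relative ampleness we refer to \cite[Section~1.7]{Laz}.

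\begin{lma}\label{fiber}
Let $Z$ be a reduced projective scheme with an ample line bundle $L_Z$. There are a projective manifold $Y\supset Z$, an extension $L_0\to Y$ of $L_Z$, and a morphism $g\colon Y\to\Pk^M$, such that $Z$ is a scheme-theoretic fiber of $g$ and $g$ is injective on $Y\setminus Z$.
\end{lma}

\begin{proof}
For large $q$ both $L_Z^{q+1}$ and $L_Z^q$ are very ample. They embed $Z$ in a product $P$ of two projective spaces, and $\Ok(1,-1)$ extends $L_Z$. Choose a very ample $A\to P$ and a section $f$ of $A^{\oplus c}$ that generates the ideal sheaf of $Z$. Since $A^2$ is globally generated, there is a surjective bundle mapping $\Phi\colon(A^{-1})^{\oplus K}\to A^{\oplus c}$ for some $K$. Let
\[
Y=\big\{[\lambda:v]\in\Pk\big(\Ok\oplus(A^{-1})^{\oplus K}\big);\ \Phi v=\lambda f\big\}.
\]
This is the projectivization of the kernel of a surjective bundle mapping over $P$, so it is a projective manifold. Let $L_0$ be the pullback of $\Ok(1,-1)$.

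The sections of $A$ realize $A^{-1}$ as a subbundle of a trivial bundle, in such a way that a nonzero vector determines its base point. Thus $[\lambda:v]$ defines a morphism $g$ to a projective space, which is injective where $v\ne0$. The fiber over $[1:0]$ is defined by the equations $v=0$ and $f=0$, so it is the scheme $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Choose positive integers $a,b$ such that
\begin{equation}\label{ab}
t<a/b,\qquad (tb/a)^d\binom d{d_1}>C .
\end{equation}
Let $Z_j=\Pk^{d_j}$. By Bertini's theorem, $d$ general hypersurfaces of bidegree $(b,b)$ in $Z_1\times Z_2$ meet transversally in $N=\binom d{d_1}b^d$ points $(x_i,y_i)$. The $x_i$ are distinct, and so are the $y_i$. Indeed, the pairs of distinct points in $Z_1\times Z_2$ with a common coordinate form a variety of dimension less than $2d$, and each such pair imposes $2d$ independent linear conditions on the $d$ equations.

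Let $Z$ be the union of $Z_1$ and $Z_2$ with $x_i$ identified with $y_i$ for each $i$; a holomorphic function on $Z$ is a pair of functions that agree at these points. The bundles $\Ok(a)$ on $Z_1$ and $Z_2$ glue to a line bundle $L_Z$, which is ample since it is ample on both components. Take $Y$, $L_0$ and $g$ from Lemma~\ref{fiber}, and put
\[
G=(g\circ p_1,g\circ p_2)\colon\hY\to\Pk^M\times\Pk^M,\qquad D_s=p_1^*L_0+p_2^*L_0-sE .
\]
Since $L_0$ is ample on each fiber of $g$, it is $g$-ample. Hence $D_s$ is $G$-ample for small $s>0$.

\smallskip
We claim that $D_{a/b}\cdot\Gamma\ge0$ for each irreducible curve $\Gamma$ in a fiber of $G$.

Let $\widehat Z_{ij}\subset\hY$ be the strict transform of $Z_i\times Z_j$. It is the blowup along the restriction of $\J_\Delta$. If $i\ne j$, this restriction is the ideal sheaf of the $N$ reduced points above. If $i=j$, it is the ideal sheaf of the diagonal. In both cases it is generated by forms of bidegree $(b,b)$. So $\Ok(b,b)\otimes\Ok(-E)$ is globally generated on $\widehat Z_{ij}$. Since $D_{a/b}$ restricts to $a/b$ times this class, the claim holds if $\Gamma$ lies in some $\widehat Z_{ij}$.

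The claim also holds if $E\cdot\Gamma\le0$, because $L_0$ is $g$-ample. It is thus enough to show that $\Gamma$ lies in some $\widehat Z_{ij}$ when $E\cdot\Gamma>0$. In that case $\Gamma$ meets $E$, so $p_1(\Gamma)$ and $p_2(\Gamma)$ lie in the same fiber of $g$. If $\Gamma\not\subset E$, then this fiber is not a point. Hence it is $Z$, and $\Gamma$ lies in some $\widehat Z_{ij}$.

Suppose instead that $\Gamma\subset E=\Pk(TY)$. The restriction of $\Ok(E)$ to $E$ is the tautological bundle $\Lambda\subset p^*TY$. It is negative on the fibers of $p$ and has positive degree on $\Gamma$. So $p(\Gamma)$ is a curve, which must lie in some $Z_i$. As $g\circ p$ is constant on $\Gamma$, the differential $dg$ maps $\Lambda|_\Gamma$ to a trivial bundle. This mapping vanishes since $\Lambda|_\Gamma$ has positive degree. But $Z$ is a scheme-theoretic fiber, so the kernel of $dg$ is $TZ_i$ at each point of $Z_i$ outside $Z_1\cap Z_2$. We conclude that $\Gamma\subset\Pk(TZ_i)\subset\widehat Z_{ii}$, and the claim is proved.

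\smallskip
Fix a rational $s$ with $t<s<a/b$. By the claim, $D_s$ is a convex combination of a $G$-ample and a $G$-nef class, so it is $G$-ample. If $L=L_0\otimes g^*\Ok(k)$ with $k$ large, then both $L$ and $p_1^*L+p_2^*L-sE$ are therefore ample. Thus $\sigma(L)\ge s>t$.

Since $g$ is constant on $Z$, we have $\deg_LZ_j=a^{d_j}$. Moreover, $\#(Z_1\cap Z_2)=N$, so \eqref{sharp} follows from \eqref{ab}. Finally, at each point of intersection $\J_\Delta$ restricts to the maximal ideal on the manifold $Z_1\times Z_2$, whence $\epsilon_0=1$ there.
\end{proof}

\section{The necessity of the K\"ahler condition}\label{converse}

In this section $X$ is a connected compact complex manifold of dimension $r$. We first find an intersection whose local intersection numbers in codimension one single out a given point.

\begin{lma}\label{test}
Assume that $r\ge2$ and let $x\in X$. There is an irreducible compact space $Y_x\supset X$ of dimension $r+1$ such that $\epsilon_{r-1}(X,Y_x,y)$ is $1$ for $y=x$ and $0$ for all other $y\in X$.
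\end{lma}

\begin{proof}
Let $z$ be coordinates in a neighborhood $U$ of $x$, centered at $x$. We obtain $Y_x$ by gluing $(X\setminus\{x\})\times\Pk^1$ to
\[
\{(z,[\lambda:\zeta])\in U\times\Pk^r;\ z_i\zeta_j=z_j\zeta_i\text{ for all }i,j\}
\]
by means of $(z,[\lambda:s])\mapsto(z,[\lambda:sz])$. We identify $X$ with the section $[1:0]$. Here $d=2r+1$, so we must compute the multiplicities of $S_{r+2}$. Over $X\setminus\{x\}$ the ideal sheaf $\J_\Delta$ locally has $r+1$ generators, so they vanish there by \eqref{generators}.

Near $(x,x)$ let $z'$ be the coordinates on the first factor of $X\times Y_x$, and put $u=z'-z$ and $\lambda=1$. Then $X\times Y_x$ is the variety $\{z\w\zeta=0\}$ in the variables $(z,u,\zeta)$, and $\J_\Delta$ is generated there by $u$ and $\zeta$. This variety is a cone in $(u,\zeta)$. Hence $\nu$ is the Lelong current of
\[
\{(z,[u:\zeta])\in U\times\Pk^{2r-1};\ z\w\zeta=0\},
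\]
and we can take $-e$ to be the Fubini-Study form. Over $U\setminus\{x\}$ this set is $\Pk(F)$, where $F$ is the orthogonal sum $\C^r\oplus\C z$. Thus
\[
p_*\big((-e)^{r+1}\w\nu\big)=\hat s_1(F)=-\hat c_1(F)=dd^c\log|z|^2
\]
there. By the dimension principle the two outer members agree in all of $U$. So $\mult_xS_{r+2}=1$.
\end{proof}

We also need a regularity property of generalized cycles. The use of fiber integrals in its proof follows Varouchas, \cite{Var}.

\begin{lma}\label{continuous}
Let $T\in\GZR(X)$ be effective and of bidegree $(1,1)$. If the Lelong numbers of $T$ vanish in an open set $\Omega$, then the local potentials of $T$ are continuous in $\Omega$.
\end{lma}

\begin{proof}
Outside a proper subvariety, $T$ is a finite sum of terms $\tau_*\alpha$ with $\tau\colon W\to X$ surjective. If $m=\dim W-r$, then $\alpha$ has bidegree $(m+1,m+1)$. By Hironaka's flattening theorem, \cite{Hir}, there is a modification $q\colon X'\to X$, with $X'$ smooth, with the following property. For each of these terms, all fibers of $\tau'\colon W'\to X'$ have dimension $m$, where $W'$ is the component of $W\times_XX'$ that dominates $X'$. Let $T'$ be the sum of the currents $\tau'_*\alpha$.

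We claim that $T'$ has continuous local potentials. A fiber of $\tau'$ is a compact analytic set $K\subset W$ of dimension $m$. Since $H^{2m+2}(K,\R)=0$, we have $\alpha=d\beta$ near $K$ for a real form $\beta$. By \cite[Theorems~1 and 2]{Dem90}, $K$ has arbitrarily small $(m+1)$-complete neighborhoods. On these the Dolbeault groups $H^{i,j}$ vanish for $j>m$, by the theorem of Andreotti and Grauert.

Write $\beta=\beta'+\overline{\beta'}$, where $\beta'$ is the sum of the components of bidegree $(i,2m+1-i)$ with $i\le m$. The form $d\beta'$ has no components of holomorphic degree at most $m$. We can therefore remove the components of $\beta'$ one at a time, for $i=0,\dots,m$. At step $i$ the lowest remaining component is $\bar\partial$-closed, hence equal to some $\bar\partial\gamma_i$, and we subtract $d\gamma_i$. What is left in the end is $-\partial\gamma_m$. Thus $\alpha=\partial\bar\partial(\gamma_m-\bar\gamma_m)$, that is, $\alpha=dd^c\gamma$ near $K$ for a smooth real $(m,m)$-form $\gamma$. It follows that $\tau'_*\alpha=dd^c\tau'_*\gamma$ locally on $X'$. The fiber integral $\tau'_*\gamma$ is continuous, since $\tau'$ is a proper equidimensional mapping onto a manifold, see \cite[Section~3.3]{King}. This proves the claim.

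The closed current $q^*T-T'$ has order zero and is supported on a proper subvariety. So it is a real divisor $\sum a_i[D_i]$, see \cite[III.2.14]{Dem}. Let $\phi$ be a local potential of $T$ and let $f_i$ be local equations for $D_i$. Then $\phi\circ q-\sum a_i\log|f_i|^2$ is continuous. Since $\phi$ is locally bounded from above, $a_i\ge0$. By Skoda's integrability theorem, \cite[VIII.5]{Dem}, $\exp(-c\phi)$ is locally integrable in $\Omega$ for all $c>0$. Hence, if $J$ is the Jacobian of $q$, then $|J|^2\prod|f_i|^{-2ca_i}$ is locally integrable in $q^{-1}\Omega$ for all $c>0$. This forces $a_i=0$ whenever $D_i$ meets $q^{-1}\Omega$. So $\phi\circ q$ is continuous over $\Omega$, and since $q$ is proper and surjective, $\phi$ is continuous in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Assume that $X=Z_1\cap Z_2$ has a K\"ahler form $\omega$. The effective cycle $\nu$ associated with $Z_1$ and $Z_2$ lies on $p^{-1}X\subset E$. Therefore \eqref{vdef} only involves a form $\theta$ on $X$ and a metric on $\Ok(E)$ over $p^{-1}X$. By Section~\ref{seshsec} we can choose this metric, and $\theta=k\omega$ with $k$ a large integer, so that $p^*\theta-e$ is a K\"ahler form on $p^{-1}X$. Then $\sum v_\ell$ is effective, and it has the required multiplicities by \eqref{expand} and \eqref{nomult}. If $X$ is projective we take $\omega$ to be a Chern form, and then $\sum v_\ell\in\GZ(X)$.

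\smallskip
Conversely, assume that the condition holds with $\BR(X)$. Compact curves are projective, so we may assume that $r\ge2$. For each $x\in X$, Lemma~\ref{test} provides an effective $T_x\in\GZR(X)$ of bidegree $(1,1)$ whose Lelong number is $1$ at $x$ and $0$ elsewhere. Let $\phi$ be a potential of $T_x$ near a closed coordinate ball centered at $x$. By Lemma~\ref{continuous}, $\phi$ is continuous outside $x$, and it tends to $-\infty$ at $x$. If $c$ is large, then
\[
\max(\phi,|z|^2-c)
\]
equals $\phi$ near the boundary of the ball and $|z|^2-c$ near $x$. Replacing $\phi$ by this function in the ball, we get a closed positive current $T_x'$ in the cohomology class of $T_x$. It has continuous local potentials on all of $X$, and it is a K\"ahler form near $x$.

By compactness, a finite sum of the currents $T'_x$ dominates a Hermitian form on $X$. Since its potentials are continuous, it is cohomologous to a K\"ahler form by Richberg's regularization theorem, see \cite[I.5.E]{Dem} and \cite{Var}. This proves (i). If all $T_x$ are in $\GZ(X)$, then their cohomology classes are direct images of integral classes, and so they are integral. Then $X$ has an integral K\"ahler class, and it is projective by Kodaira's embedding theorem.
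\end{proof}

\section{Examples}\label{examples}

We begin with a case where Theorem~\ref{main2} applies although the line bundle is far from being very ample.

\begin{ex}\label{torus}
Let $Y$ be a complex torus with a translation invariant K\"ahler form $\omega$, and let $s_\pm(x,y)=x\pm y$. Then $2(\omega_1+\omega_2)=s_+^*\omega+s_-^*\omega$, and $(s_+,s_-)$ induces a finite covering $\hY\to Y\times Bl_0Y$. Hence $\sigma(\omega)$ is at least half the usual Seshadri constant of $\omega$ at $0$. For a very general principally polarized abelian variety $(Y,L)$ of dimension $n$, the latter is at least $\frac14(2\cdot n!)^{1/n}$, see \cite{Laz96}. If $n\ge44$, then $(n!)^{1/n}>16$ and so $\sigma(L)>2$. Thus \eqref{bezout} holds on $\B(Y)$, although $\dim H^0(Y,L)=1$.
\end{ex}

In general one cannot replace $\sigma$ by the Seshadri constants at points.

\begin{ex}\label{double}
Let $Y$ be the double cover $w^2=q^2+x_0f$ of $\Pk^2$, where $q$ and $f$ are general forms of degrees $k$ and $2k-1$. It is smooth by Bertini's theorem. The pullback $L$ of $\Ok(1)$ is ample and globally generated, so its Seshadri constant is at least $1$ at each point. The curves $C_\pm=\{x_0=0,\ w=\pm q\}$ have degree $1$ and meet in $k$ points. Thus no B\'ezout inequality with a universal constant holds for such line bundles, even on surfaces. By \eqref{weighted}, $\sigma(L)\le\sqrt{2/k}$.
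\end{ex}

The next example shows that the obstructions in Theorem~\ref{main4} are not due to singularities of the ambient space.

\begin{ex}\label{smooth}
Assume that $\mathfrak m_x$ is a quotient of a locally free sheaf on $X$, so that it is generated by a section $s$ of a vector bundle $F$. This holds for all $x$ if $X$ is a compact surface, \cite{Sch}, or a smooth complete algebraic variety, \cite[Exercise~III.6.8]{Har}. In a suitable frame near $x$ we have $s=(z,0)$. Hence $Y_x$ is the closure of the set of points $[\lambda:cs]$ in the manifold $Y=\Pk(\Ok\oplus F)$.

If $X$ is a non-projective K3 surface, then $Y$ is a compact K\"ahler manifold. By the proof of Theorem~\ref{main4}, for a suitable $x$ there is no product on $\B(Y)$ that satisfies (i) and (ii) in Theorem~\ref{main1} and preserves effectivity.

If $X$ is Hironaka's complete algebraic threefold, \cite[Appendix~B, Example~3.4.1]{Har}, which is not K\"ahler, then $Y$ is a Moishezon manifold. For a suitable $x$ there is no such product even on $\BR(Y)$.
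\end{ex}

In \cite{aeswy2,ASW} effectivity is phrased in terms of positive currents. For cycles all notions of positivity agree. For generalized cycles it is the strong one that is needed.

\begin{ex}\label{strong}
On $Y=(\C/\Z[i])^4$ there are constant weakly positive $(2,2)$-forms $\alpha$ and $\beta$, both integer polynomials in first Chern forms, such that $\int\alpha\w\beta<0$, cf.\ \cite[Section~2]{DELV}. For these we have $\nu=p^*(\alpha\w\beta)\w[E]$. So each of the products $\circ_\theta$, $*_\omega$ and $\bullet_L$ of $\alpha$ and $\beta$ equals $\alpha\w\beta$, which has negative degree.
\end{ex}

\end{document}
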